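# A short proof of the effective medium theorem for bubbly fluids near the Minnaert resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari and Zhang showed that $N$ small bubbles, driven near their Minnaert frequency, scatter sound like a potential, with a pointwise error estimate away from the bubbles. We prove their theorem by a single a priori estimate. A truncated monopole field, built from the exact solution, almost solves the effective equation, and the error can be absorbed. No Foldy–Lax system has to be solved or inverted. The proof needs fewer hypotheses and gives a better rate.

## 1. Introduction

### 1.1 Setting

Fix a bounded domain $\Omega\subset\mathbb R^3$, a connected Lipschitz domain $B\subset\{|z|<R\}$, a wavenumber $k>0$, and an incident plane wave $u^{\rm in}$ of that wavenumber. The bubbles are $D_j=y_j+sB$, with centres $y_1,\dots,y_N\in\Omega$, and $D$ is their union. Let $\delta>0$ be the ratio of the gas density to the fluid density, and let $k_b>0$ be the wavenumber in the gas. The quantities $s,\delta,k_b,y_j$ may depend on $N$.

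The total field $u=u^N\in H^1_{\rm loc}(\mathbb R^3)$ solves the usual transmission problem. That is, $u-u^{\rm in}$ is *outgoing* (it satisfies Sommerfeld's radiation condition), and
$$
\int_{\mathbb R^3\setminus D}(\nabla u\cdot\nabla\phi-k^2u\phi)+\frac1\delta\int_D(\nabla u\cdot\nabla\phi-k_b^2u\phi)=0
\qquad\text{for all }\phi\in C_c^\infty(\mathbb R^3). \tag{1}
$$
This problem is classically well posed. Our estimates apply to any solution.

Put
$$
\Phi_\kappa(x)=\frac{e^{i\kappa|x|}}{4\pi|x|},\qquad \Phi=\Phi_k,\qquad d(x)=\min_j|x-y_j|.
$$
Let $C_B>0$ be the capacity of $B$, normalized to be $4\pi$ for the unit ball. The detuning of the frequency $\omega$ from the Minnaert frequency $\omega_M$ is
$$
\theta=1-\frac{\omega_M^2}{\omega^2}=1-\frac{\delta\,C_B}{k_b^2s^2|B|}. \tag{2}
$$
Throughout, $N$ is sufficiently large. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $N$, on the bubble, or on the point considered.

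We always make the following two assumptions.

**(A) Scaling.** The wavenumber $k_b$ is bounded, $\theta=\beta_0s^{\epsilon_1}$, and $Ns^{1-\epsilon_1}=\Lambda$. Here $\beta_0\in\mathbb R\setminus\{0\}$, $\Lambda>0$ and $\epsilon_1\in[0,1)$ are fixed.

**(S) Separation.** For $l\ne j$ we have $|y_l-y_j|\ge r:=\eta N^{-1/3}$, with $\eta>0$ fixed.

Let $\tilde V\in L^\infty(\Omega)$, $\tilde V\ge0$, be the limiting density of the centres, extended by zero. Set
$$
\lambda=\frac{NsC_B}{\theta}=\frac{\Lambda C_B}{\beta_0},\qquad V=\lambda\tilde V .
$$
The effective field $\psi$ is the solution of
$$
(\Delta+k^2-V)\psi=0\ \text{ in }\mathbb R^3,\qquad \psi-u^{\rm in}\text{ outgoing}. \tag{3}
$$
This $V$ is the potential of [1], where the Green function has the opposite sign.

### 1.2 Previous results

The main theorem of Ammari and Zhang [1, Theorems 4.2 and 4.3] assumes (A) with $\epsilon_1>0$, (S), and the following conditions:

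- The empirical measure of the centres converges to $\tilde V\,dx$.
- Two bounds on singular sums over the centres hold, with an exponent $0<\epsilon_0<\min\{1,3\epsilon_1/(1-\epsilon_1)\}$ (Assumptions 2.4 and 2.6 there).
- Either $\omega<\omega_M$, or $\omega>\omega_M$ and $V>k^2$ almost everywhere in $\Omega$.
- For $0<\alpha\le1$ and $g\in C^{0,\alpha}(\Omega)$ (Assumption 2.5 there),

$$
\max_j\Big|\frac1N\sum_{l\ne j}\Phi(y_j-y_l)g(y_l)-\int_\Omega\Phi(y_j-y)g(y)\tilde V(y)\,dy\Big|\lesssim N^{-\alpha/3}\|g\|_{C^{0,\alpha}(\Omega)}. \tag{Q}
$$

Fix $0<\epsilon_2<1/3$. The conclusion is that, uniformly on $Y=\{x: d(x)\ge N^{\epsilon_2-1}\}$,
$$
|u-\psi|\lesssim N^{-\min\left\{\frac{1-\epsilon_0}6,\ \frac{1-\epsilon_2}3,\ \epsilon_2,\ \frac{\epsilon_1}{1-\epsilon_1}-\frac{\epsilon_0}3\right\}}. \tag{4}
$$
We have corrected two evident misprints in the 2016 preprint: the indices in (Q), and the sign of the last entry in (4), which as printed gives no convergence.

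The proof in [1] has three stages. First, it adapts the layer potential analysis of one bubble [2] to derive a perturbed $N\times N$ Foldy–Lax system. Second, it inverts that system uniformly in $N$, by an infinite sequence of corrections in Hölder spaces. Third, it compares the resulting field with $\psi$.

Ammari, Challa, Choudhury and Sini [3, 4] treat many more scalings, including both signs of the detuning and $\epsilon_1=0$. They prove convergence of far fields for bubbles distributed cell by cell. Their proof also uses boundary integral equations and inversion of the Foldy–Lax system. Feppon and Ammari [5] give a quantitative theory for independent random centres.

For related models, Anjana and Sini [6] treat resonant droplets without density contrast, again through a uniform inverse of the Foldy–Lax matrix. Cafiero, Correggi and Fermi [7] homogenize point interactions with separated, weakly convergent centres. I know of no earlier proof of (4) under the hypotheses of [1] that is simpler than the original.

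### 1.3 What is new

Write $\|f\|_{\rm Lip}=\|f\|_{L^\infty(\mathbb R^3)}+\|\nabla f\|_{L^\infty(\mathbb R^3)}$. We replace the four conditions listed above by one.

**(W) Weak convergence.** There are numbers $h=h_N\to0$, with $h\ge1/N$, such that
$$
\Big|\frac1N\sum_jf(y_j)-\int f\tilde V\Big|\le h\,\|f\|_{\rm Lip}\qquad\text{for all bounded Lipschitz }f .
$$

By the Arzelà–Ascoli theorem, such numbers exist whenever $\frac1N\sum_j\delta_{y_j}$ converges weakly to $\tilde V\,dx$.

**Theorem 1.** *Assume (A), (S) and (W). Then (3) has a unique solution, and*
$$
|u(x)-\psi(x)|\lesssim \sqrt h+\frac1{N\,d(x)}\qquad\text{for all }x\in\mathbb R^3\text{ with }d(x)\ge2Rs .
$$

**Corollary 2 (the Ammari–Zhang theorem).** *Assume (A), (S), and (Q) for $\alpha=1$. Then, for either sign of $\beta_0$,*
$$
\sup_Y|u-\psi|\lesssim N^{-\min\{1/6,\ \epsilon_2\}} .
$$
*In particular, (4) holds under the hypotheses of [1].*

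*Proof.* Given $f$, apply (Q) with $j=1$ and $\alpha=1$ to
$$
g(y)=\frac{f(y)}{\Phi(y_1-y)}=4\pi|y-y_1|\,e^{-ik|y-y_1|}f(y).
$$
Since $\Omega$ is bounded, $\|g\|_{C^{0,1}(\Omega)}\lesssim\|f\|_{\rm Lip}$. The kernel in (Q) cancels. Adding the missing term $f(y_1)/N$ gives (W) with $h=CN^{-1/3}$.

By (A), $s\lesssim1/N$, so $d(x)\ge N^{\epsilon_2-1}\ge2Rs$ on $Y$. Theorem 1 now gives the claim. ∎

The main contribution is the proof of Theorem 1. The inversion of the $N$-body system is replaced by an inequality $M\lesssim1+\sqrt h\,M$ for one number $M$. The Minnaert scattering law is obtained from two test functions. Beyond basic Sobolev space and Fredholm theory, we quote only Rellich's lemma and unique continuation.

Several ingredients have precedents. The exciting fields $U_j$ below go back to Foldy [8]. Lippmann–Schwinger representations of a bubble are used, for example, by Li and Sini [9]. Our function $w$ is an analogue of the Nyström interpolant [10]. The packing bound (9) is standard. Both it and the truncation of the Green function at scale $h^{1/4}$ appear in [6, Lemmas 3.1 and 3.2].

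## 2. Two standard lemmas

Neither lemma involves $N$. We use the following classical facts.

- **Rellich's lemma** [11, Chapter 2]. Let $f$ be an outgoing solution of $(\Delta+k^2)f=0$ in a neighbourhood of $\{|x|\ge\rho\}$. If $\operatorname{Im}\int_{|x|=\rho}\bar f\,\partial_\nu f=0$, then $f=0$ for $|x|\ge\rho$.
- **Unique continuation** [12, Theorem XIII.63]. If $f\in H^2_{\rm loc}(\mathbb R^3)$ satisfies $|\Delta f|\le C|f|$ and vanishes on a nonempty open set, then $f=0$.

In particular, for a compactly supported distribution $\mu$, the only outgoing solution of $-(\Delta+k^2)f=\mu$ is $\Phi*\mu$. So (3) is equivalent to
$$
(I+K)\psi=u^{\rm in},\qquad Kf:=\Phi*(Vf).
$$

**Lemma 3.** *The operator $I+K$ is invertible on $L^\infty(\mathbb R^3)$.*

*Proof.* The image of the unit ball under $K$ is uniformly bounded, uniformly Lipschitz, and uniformly $O(1/|x|)$ at infinity. So $K$ is compact, and it suffices to prove injectivity.

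If $f+Kf=0$, then $f\in H^2_{\rm loc}$ is outgoing and $\Delta f=(V-k^2)f$. Since $V$ is real, Green's formula gives $\operatorname{Im}\int_{|x|=\rho}\bar f\,\partial_\nu f=0$ for large $\rho$. The two facts above give $f=0$. ∎

Let $H=H^1(B)$, and let $H'$ be its dual, with norm $\|\cdot\|$. Each $m\in H'$ has the form
$$
m(\phi)=\int_B(f\phi+F\cdot\nabla\phi),\qquad \|f\|_{L^2}^2+\|F\|_{L^2}^2=\|m\|^2 .
$$
We regard $m$ as the distribution $f-\operatorname{div}F$ on $\mathbb R^3$, with $f$ and $F$ extended by zero. Put $S_\kappa m=(\Phi_\kappa*m)|_B$.

**Lemma 4.** *The map $S_0:H'\to H$ is an isomorphism, and $\sigma:=S_0^{-1}1$ satisfies $\sigma(1)=C_B$. Moreover, $\|S_\kappa-S_0\|_{H'\to H}\lesssim\kappa$ for $0\le\kappa\le1$.*

*Proof.* The potential $p=\Phi_0*m\in H^1_{\rm loc}$ solves $-\Delta p=m$, with $p=O(|x|^{-1})$ and $\nabla p=O(|x|^{-2})$ at infinity. Hence $m(\phi)=\int_{\mathbb R^3}\nabla p\cdot\nabla\phi$, both for $\phi\in H^1(\mathbb R^3)$ and for $\phi=\bar p$.

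Since functions in $H$ extend boundedly to $H^1(\mathbb R^3)$, we get $\|m\|\lesssim\|\nabla p\|_{L^2}$. Sobolev's inequality gives $\|S_0m\|_H\lesssim\|\nabla p\|_{L^2}$. Therefore
$$
\|m\|^2+\|S_0m\|_H^2\lesssim\|\nabla p\|_{L^2}^2=m(\overline{S_0m}).
$$
Thus $S_0$ is bounded and coercive, and it is invertible by Lax–Milgram. For $m=\sigma$, the function $p$ is the capacitary potential of $B$, so $\sigma(1)=\|\nabla p\|_{L^2}^2=C_B$.

Finally, on $\{|z|<2R\}$ the kernel $P=\Phi_\kappa-\Phi_0$ satisfies $|P|+|\nabla P|+|z||\nabla^2P|\lesssim\kappa$. Its $W^{2,1}$ norm there is therefore $O(\kappa)$. Apply Young's inequality to $P*m=P*f-\sum_n\partial_nP*F_n$ and to its gradient. ∎

## 3. Proof of Theorem 1

### Step 0. The exact sources

By (A) and (2), we have $s\lesssim1/N$, $1-\theta\asymp1$ and $\delta\lesssim s^2$. Put $u_j(z)=u(y_j+sz)$ for $z\in B$, and define $m_j\in H'$ by
$$
m_j(\phi)=\int_B\big(b\,u_j\phi-a\,\nabla u_j\cdot\nabla\phi\big),
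$$
where
$$
a=\frac1\delta-1\gtrsim s^{-2},\qquad b=s^2\Big(\frac{k_b^2}\delta-k^2\Big)=\frac{C_B}{(1-\theta)|B|}-k^2s^2 . \tag{5}
$$
Equation (1) says exactly that
$$
\int_{\mathbb R^3}(\nabla u\cdot\nabla\phi-k^2u\phi)=\sum_js\,m_j\big(\phi(y_j+s\,\cdot)\big).
$$
Since $u-u^{\rm in}$ is outgoing and $s\Phi(sz)=\Phi_{ks}(z)$, it follows that
$$
u=u^{\rm in}+\sum_jv_j,\qquad v_j(y_j+sz)=(\Phi_{ks}*m_j)(z). \tag{6}
$$
Let $U_j=u-v_j$ be the field exciting the $j$th bubble. Define
$$
q_j=Ns\,m_j(1),\qquad M=1+Ns\max_j\|m_j\|,\qquad t=h^{1/4},\qquad E=Mt^2 .
$$
The number $M$ is finite for each $N$, and no implicit constant below depends on it. Note that $|q_j|\lesssim M$ and $N^{-1/3}\le t\le1$.

Finally, define the truncated monopole field
$$
w(x)=u^{\rm in}(x)+\frac1N\sum_jq_j\,\Gamma(x-y_j),\qquad \Gamma(x)=\frac{e^{ik|x|}}{4\pi\max(|x|,t)} .
$$
The kernel $\Gamma$ is Lipschitz, and
$$
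|\Gamma|+|\nabla\Gamma|\lesssim1+\max(|x|,t)^{-2},\qquad |\Phi-\Gamma|\le|x|^{-1}\mathbf 1_{\{|x|<t\}} . \tag{7}
$$

### Step 1. The exciting fields are close to $w$

We claim that, for every $x\in\mathbb R^3$ and every centre $y_j$ nearest to $x$,
$$
|\nabla U_j(x)|\lesssim M,\qquad |U_j(x)-w(x)|\lesssim E . \tag{8}
$$

Write $\rho_l=|x-y_l|$. By (S), the balls $\{|y-y_l|<r/2\}$ are disjoint, and each has volume $\asymp1/N$. For $l\ne j$ we have $\rho_l\ge r/2$, so $|x-y|\le2\rho_l$ on the $l$th ball. Hence, for $n=1,2$, the number $N^{-1}\rho_l^{-n}$ is at most a constant times the integral of $|x-y|^{-n}$ over that ball. Summing gives
$$
\frac1N\sum_{l\ne j}\rho_l^{-2}\lesssim1,\qquad \frac1N\sum_{l\ne j,\ \rho_l<t}\rho_l^{-1}\lesssim\int_{|y|<2t}\frac{dy}{|y|}\lesssim t^2 . \tag{9}
$$
Together with (7) and $Nt^2\ge1$, which handles the term $l=j$, this yields
$$
\frac1N\sum_l|\Gamma(x-y_l)|\lesssim1,\qquad \|w\|_{\rm Lip}\lesssim M . \tag{10}
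$$

For any $l$ with $\rho_l\ge2Rs$, formula (6) reads $v_l(x)=s\,m_l\big(\Phi(x-y_l-s\,\cdot)\big)$. We have $s\|m_l\|\le M/N$, and $|\nabla^n\Phi(y)|\lesssim|y|^{-1}+|y|^{-n-1}$ for $n\le2$. Bounding the $H$ norm of the test function by its $C^1$ norm gives
$$
|v_l(x)|\lesssim\frac M{N\rho_l},\qquad
|\nabla v_l(x)|+\frac1s\Big|v_l(x)-\frac{q_l}N\Phi(x-y_l)\Big|\lesssim\frac MN\big(1+\rho_l^{-2}\big). \tag{11}
$$
This applies to all $l\ne j$, because $r/2\ge2Rs$. Summing over them with (9) proves the first part of (8).

For the second part, write
$$
U_j(x)-w(x)=\sum_{l\ne j}\Big(v_l(x)-\frac{q_l}N\Phi(x-y_l)\Big)+\sum_{l\ne j}\frac{q_l}N(\Phi-\Gamma)(x-y_l)-\frac{q_j}N\Gamma(x-y_j).
$$
By (7), (9) and (11), the three terms are $O(Ms)$, $O(Mt^2)$ and $O(M/(Nt))$. Each is $O(E)$, since $s\lesssim1/N\le t^3$.

### Step 2. The response of one bubble

We claim that, for every $j$,
$$
q_j=-\lambda w(y_j)+O(E),\qquad Ns\|m_j\|\lesssim|w(y_j)|+E . \tag{12}
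$$
Write $m=m_j$ and $\gamma=m(1)/C_B$, and let $c$ be the mean of $u_j$ over $B$. Note that $s\|m\|\le M/N\le E$. We compute $u_j$ in two ways.

First, testing $m$ with $1$ gives $C_B\gamma=b|B|c$. By (5),
$$
c=\big(1-\theta+O(s^2)\big)\gamma .
$$
Testing $m$ with $\overline{u_j-c}$ gives
$$
a\|\nabla u_j\|_{L^2(B)}^2-b\|u_j-c\|_{L^2(B)}^2\le\|m\|\,\|u_j-c\|_H .
$$
By (5) and Poincaré's inequality, the left side is $\gtrsim s^{-2}\|u_j-c\|_H^2$. Hence $\|u_j-c\|_H\lesssim s^2\|m\|$. Since also $|\gamma|\lesssim\|m\|$, we obtain
$$
u_j=(1-\theta)\gamma+O(E)\qquad\text{in }H .
$$

Second, $y_j$ is the nearest centre throughout the ball $\{|x-y_j|<Rs\}$. So (6), (8) and Lemma 4 give
$$
u_j=U_j(y_j+s\,\cdot)+S_{ks}m=w(y_j)+S_0m+O(E)\qquad\text{in }H .
$$

Equate the two expressions and apply $S_0^{-1}$:
$$
m=\big[(1-\theta)\gamma-w(y_j)\big]\sigma+O(E)\qquad\text{in }H'.
$$
Evaluating at the constant function $1$ shows that the bracket equals $\gamma+O(E)$. Therefore
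$$
\theta\gamma=-w(y_j)+O(E),\qquad m=\gamma\sigma+O(E).
$$
Since $q_j=NsC_B\gamma=\lambda\theta\gamma$ and $Ns\lesssim1$, both parts of (12) follow.

### Step 3. The field $w$ almost solves the effective equation

Uniformly in $x\in\mathbb R^3$,
$$
\begin{aligned}
w(x)-u^{\rm in}(x)&=-\frac\lambda N\sum_j\Gamma(x-y_j)\,w(y_j)+O(E)\\
&=-\int\Gamma(x-y)\,w(y)V(y)\,dy+O(E)\\
&=-Kw(x)+O(E).
\end{aligned} \tag{13}
$$
The first line follows from (12) and (10). The second is (W) applied to $f=\Gamma(x-\cdot)\,w$. Indeed, $\|f\|_{\rm Lip}\lesssim Mt^{-2}$ by (7) and (10), and $hMt^{-2}=E$. The third line uses $\|\Phi-\Gamma\|_{L^1}\lesssim t^2$ and $\|wV\|_\infty\lesssim M$.

Thus $(I+K)(w-\psi)=O(E)$ in $L^\infty(\mathbb R^3)$, and Lemma 3 gives
$$
\|w-\psi\|_\infty\lesssim E . \tag{14}
$$

### Step 4. Absorption

By (12) and (14),
$$
M\lesssim1+\|w\|_\infty+E\lesssim1+\|\psi\|_\infty+M\sqrt h .
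$$
Since $h\to0$ and $\psi$ does not depend on $N$, we conclude that $M\lesssim1$. Hence $E\lesssim\sqrt h$.

Let $d(x)\ge2Rs$, and let $y_j$ be a centre nearest to $x$. By (11), (8) and (14),
$$
|u(x)-\psi(x)|\le|v_j(x)|+|U_j(x)-w(x)|+|w(x)-\psi(x)|\lesssim\frac1{N\,d(x)}+\sqrt h .
$$
This proves Theorem 1. ∎

## 4. The exponent $\epsilon_2$ is optimal

This section is not needed for the main theorem.

**Proposition 5.** *Under the hypotheses of Corollary 2, if $0<\epsilon_2<1/6$, then $\sup_Y|u-\psi|\asymp N^{-\epsilon_2}$.*

*Proof.* Only the lower bound remains. By (W), $\int\tilde V=1$. Also $\int|\psi|\tilde V>0$. Otherwise $K\psi=0$, so $\psi=u^{\rm in}$ would vanish nowhere, a contradiction.

Applying (W) to the Lipschitz function $|\psi|$ gives an index $j$ with $|\psi(y_j)|\gtrsim1$. By (12) and (14), $|q_j|\gtrsim1$.

Choose $x$ with $|x-y_j|=N^{\epsilon_2-1}$. This distance is less than $r/2$, so $y_j$ is the nearest centre and $x\in Y$. By (11), (8) and (14),
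$$
|u(x)-\psi(x)|\ge\frac{|q_j|}{4\pi}N^{-\epsilon_2}-O\big(N^{-2\epsilon_2}+N^{-1/6}\big)\gtrsim N^{-\epsilon_2}. \qquad ∎
$$
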